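\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\del}{\partial}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Detecting polyhedral functions without integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kedlaya and Tynan showed that a function on an open convex subset of $\RR^n$ is locally polyhedral if it is locally polyhedral with integer slopes on the lines parallel to the axes. We determine what can replace the integers and the axes. Convexity follows from such data exactly when at most one of the $n$ sets of permitted slopes contains an interval. With no condition on the slopes, it follows exactly when the sampled directions lie on no quadric cone. In both cases the function is locally polyhedral outside a closed set of codimension at least two, and we compute the largest dimension of this set in terms of the directions. We also give sharp answers to the three questions with which Kedlaya and Tynan end their paper.
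\end{abstract}

\section*{Introduction}

A function on a convex subset of $\RR^n$ is called \emph{polyhedral} if it is a maximum of finitely many affine functionals. Tropical polynomials are of this kind, as are certain functions built from the radii of convergence of a $p$-adic differential equation. The latter are most easily studied along one line at a time, which makes it desirable to recognize polyhedral functions from their restrictions to lines.

After earlier work of Kedlaya \cite{kedlaya-part3} and of Kedlaya and Xiao \cite{kedlaya-xiao}, a general criterion was found by Kedlaya and Tynan \cite[Theorem~6.1]{kt}: a function on an open convex set which is polyhedral with integer slopes on all segments parallel to the axes is convex and locally polyhedral. Their arguments depend on the slopes being integers, and they asked what survives without this assumption \cite[Questions~11.1--11.3]{kt}. The function $x_1x_2$, which is affine in each variable but not convex, shows that something must be assumed. Our aim is to find the exact assumptions.

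In the main result (Theorem~\ref{T:master}), the slopes in the $i$-th coordinate direction are taken from an arbitrary set $A_i \subseteq \RR$, and three different thresholds appear. Convexity on the lines parallel to the axes implies convexity if and only if at most one $A_i$ has positive inner measure. Local polyhedrality on these lines implies convexity if and only if at most one $A_i$ has nonempty interior, and the function is then locally polyhedral outside a closed set of dimension at most $n-2$. Thus $\ZZ$ may be replaced by any proper subgroup of $\RR$, or even by $\RR \setminus \QQ$. Finally, if the $A_i$ are unbounded above and below, full local polyhedrality follows if and only if no $A_i$ has an accumulation point. The case $A_i = \ZZ$ gives a new proof of the theorem of Kedlaya and Tynan.

We then drop all conditions on slopes and vary the directions instead (Theorem~\ref{T:directions}). Local polyhedrality along the lines with directions in a set $D$ implies convexity if and only if no nonzero quadratic form vanishes on $D$, and there is an exact formula for the largest dimension of the exceptional set. In particular, the translates of a tropical line in the plane detect convexity for arbitrary real slopes (Corollary~\ref{C:tropical}). Lastly, polyhedrality on every line implies polyhedrality on a polyhedral set $P$ if and only if the recession cone of $P$ has dimension at most $1$ (Theorem~\ref{T:polyhedra}). So the answer to \cite[Question~11.3]{kt}, which concerns $P = \RR^2$, is negative.

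Several of our tools are borrowed. In place of the induction on $n$ in \cite{kt}, we use the contact set method of Alexandrov, Bakelman and Pucci, as presented in \cite[Chapter~3]{cc}. One step amounts to removing a closed null set from the domain of a separately convex function. Removability for convexity is the subject of \cite{pr} and \cite{rs2}, and we claim no novelty for that step. The example in Lemma~\ref{L:fat} is a relative of the theorem of Pokorn\'y and Rmoutil \cite{pr} that a product of two closed sets of positive measure is not removable. When all lines are sampled, the local conclusion (Theorem~\ref{T:polyhedra}(a)) is in substance due to Klee \cite{klee}.

\section{Separately convex functions}

\begin{notation}
We fix an integer $n \geq 2$ and a nonempty open convex set $S \subseteq \RR^n$. We write $e_1,\dots,e_n$ for the standard basis, $|\cdot|$ for the Euclidean norm, and $[x,y]$ for the segment joining $x$ and $y$. Measure always means Lebesgue measure.
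\end{notation}

\begin{defn}
Let $f$ be a real-valued function on a convex set $P$. We say $f$ is \emph{polyhedral near} $x \in P$ if it is polyhedral on some neighborhood of $x$ in $P$. The points where this fails form a closed subset $Z(f)$ of $P$, the \emph{singular set} of $f$. If $Z(f)$ is empty, $f$ is \emph{locally polyhedral}. An affine functional $\lambda$ \emph{supports} $f$ at $x$ if $\lambda \leq f$ on $P$ and $\lambda(x) = f(x)$.
\end{defn}

\begin{remark} \label{R:convex}
We will freely use the following standard facts about a convex function $f: P \to \RR$ and an affine functional $\lambda$.
\begin{enumerate}
\item[(a)] If $\lambda \leq f$ on $P$, then the set $\{f = \lambda\}$ is convex.
\item[(b)] If $f \leq \lambda$ on a convex set $K$, with equality at a point of the relative interior of $K$, then $f = \lambda$ on $K$.
\item[(c)] If $\lambda \leq f$ near $x$ with equality at $x$, then $\lambda$ supports $f$ at $x$. So if $f$ is polyhedral near $x$, then near $x$ it is the maximum of finitely many functionals supporting it at $x$. Likewise, if $f$ is polyhedral on each of finitely many relatively open sets covering $P$, then $f$ is polyhedral.
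\end{enumerate}
\end{remark}

\begin{defn}
Let $D \subseteq \RR^n \setminus \{0\}$. A function $f: S \to \RR$ is \emph{$D$-convex} (resp.\ \emph{$D$-polyhedral}) if its restriction to $S \cap (x + \RR v)$ is convex (resp.\ locally polyhedral) for all $x \in S$ and $v \in D$. The second property implies the first. When $D = \{e_1,\dots,e_n\}$ we say \emph{separately convex} and \emph{separately polyhedral}.

Let $A = (A_1,\dots,A_n)$ be a tuple of subsets of $\RR$. A separately convex function has \emph{slopes in $A$} if, for each $i$, both of its one-sided partial derivatives with respect to $x_i$ lie in $A_i$ at every point.
\end{defn}

\begin{lemma} \label{L:basic}
Let $f$ be separately convex on an open convex set containing a closed box $B$.
\begin{enumerate}
\item[(a)] If $f \leq 0$ at the vertices of $B$, then $f \leq 0$ on $B$. If in addition $f$ vanishes at an interior point of $B$, then $f = 0$ on $B$.
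\item[(b)] If $B = [-r,r]^n$, $f(0) = 0$ and $f \leq M$ on $B$, then $|f| \leq 2^n M$ on $B$.
\item[(c)] The function $f$ is locally Lipschitz.
\end{enumerate}
\end{lemma}
\begin{proof}
Both assertions in (a) hold in one variable, and follow in general by varying one coordinate at a time. For (b), use
\[
f(x_1,\dots,x_k,0,\dots,0) \geq 2f(x_1,\dots,x_{k-1},0,\dots,0) - f(x_1,\dots,x_{k-1},-x_k,0,\dots,0)
\]
to see by induction that the left side is at least $-(2^k-1)M$. By (a) and (b), $f$ is locally bounded. Convexity then bounds the difference quotients in the coordinate directions locally uniformly, which gives (c).
\end{proof}

\section{Contact sets}

If a separately convex function is not convex, the failure is visible on a set of positive measure.

\begin{lemma} \label{L:contact}
Let $f: S \to \RR$ be separately convex but not convex. Then there exist a compact set $\Gamma$ of positive measure, a compact neighborhood $C \subset S$ of $\Gamma$, a quadratic form $Q$ and a vector $w$ with $Q(w) < 0$, such that $f$ is differentiable at each point of $\Gamma$ and
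\begin{equation} \label{eq:contact}
f(y) \leq f(x) + \nabla f(x) \cdot (y-x) + Q(y-x) \qquad (x \in \Gamma,\ y \in C).
\end{equation}
Moreover, $\nabla f = \nabla g$ on $\Gamma$ for some $C^1$ function $g: \RR^n \to \RR$ with Lipschitz gradient.
\end{lemma}
\begin{proof}
There are a segment $[a,a+w] \subset S$, a point $c$ on it, and an affine functional $\lambda$, such that $f-\lambda$ vanishes at the endpoints and takes a value $h>0$ at $c$. Consider the cylinder
\[
C = \{a + tw + z: 0 \leq t \leq 1,\ z \perp w,\ |z| \leq \rho\},
\]
where $\rho>0$ is so small that $C \subset S$ and $f - \lambda \leq h/2$ on the two ends of $C$. In these coordinates put $\phi = \lambda + ht(1-t) + K|z|^2$, with $K>0$ so large that $f \leq \phi$ on the side $|z| = \rho$. The quadratic part $Q$ of $\phi$ satisfies $Q(w) = -h$. We have $f - \phi \leq h/2$ on the boundary of $C$, while $(f-\phi)(c) \geq 3h/4$.

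Pick $\epsilon>0$ with $\epsilon \diam(C) < h/4$. Let $\Gamma$ be the set of $x \in C$ at which $y \mapsto f(y) - \phi(y) - \xi \cdot y$ attains its maximum over $C$ for some $\xi$ with $|\xi| \leq \epsilon$. This is a compact subset of the interior of $C$. For such a pair $(x,\xi)$, the inequality \eqref{eq:contact} holds with $p = \nabla\phi(x) + \xi$ in place of $\nabla f(x)$. Apply Lemma~\ref{L:basic}(b) to $u \mapsto f(x+u) - f(x) - p \cdot u$ on small cubes. We obtain $M,d>0$, independent of $(x,\xi)$, such that
\begin{equation} \label{eq:two-sided}
|f(y) - f(x) - p \cdot (y-x)| \leq M|y-x|^2 \qquad (|y-x| \leq 2d).
\end{equation}
So $f$ is differentiable at $x$ with gradient $p$, which proves \eqref{eq:contact}.

Let $x,x' \in \Gamma$ with $r = |x-x'| \leq d$. By \eqref{eq:two-sided}, the tangent functionals at $x$ and $x'$ differ by at most $5Mr^2$ on the ball of radius $r$ about $x$. Hence $|\nabla f(x) - \nabla f(x')| \leq 5Mr$. As $\nabla f$ is bounded on $\Gamma$, it is Lipschitz there. The Lipschitz map $\nabla f - \nabla \phi$ takes $\Gamma$ onto the ball $|\xi| \leq \epsilon$, so $\Gamma$ has positive measure.

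After enlarging $M$, the bound \eqref{eq:two-sided} holds for all $x,y \in \Gamma$. Whitney's extension theorem \cite[Chapter~VI, Theorem~4]{stein} says that a function and a Lipschitz vector field on a compact set, related by such a bound, are the restrictions of $g$ and $\nabla g$ for some $g$ with Lipschitz gradient.
\end{proof}

\begin{theorem} \label{T:null}
Let $A_2,\dots,A_n \subseteq \RR$ be sets containing no compact set of positive measure. Let $f: S \to \RR$ be separately convex, with $\del_i f \in A_i$ almost everywhere for $i=2,\dots,n$. Then $f$ is convex.
\end{theorem}
\begin{proof}
Suppose not, and apply Lemma~\ref{L:contact}. Replacing $\Gamma$ by a compact subset of positive measure, we may assume $\del_i g(\Gamma) \subseteq A_i$ for $i \geq 2$. These images are compact, so they have measure zero.

The Lipschitz map $\nabla g$ is differentiable almost everywhere. Its derivative $H = (\del_j \del_i g)$ is symmetric almost everywhere, because distributional derivatives commute. If a Lipschitz function $u: \RR \to \RR$ maps a measurable set $E$ to a null set, then $u' = 0$ almost everywhere on $E$, by the area formula $\int_E |u'| = \int_\RR \#(E \cap u^{-1}(s))\,ds$. Applying this to $\del_i g$ on the lines parallel to $e_j$, we get $H_{ij} = 0$ almost everywhere on $\Gamma$ for all $i \geq 2$ and all $j$. By symmetry, only $H_{11}$ can be nonzero.

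A subset of a line has only countably many isolated points. By Fubini's theorem, we can therefore choose $x \in \Gamma$ at which the above conclusions about $H$ hold, and which is a limit point of both $\Gamma \cap (x + \RR e_1)$ and $\Gamma \cap (x + \RR w)$. On the first of these sets $\del_1 g = \del_1 f$ is nondecreasing, so $H_{11}(x) \geq 0$. Adding \eqref{eq:contact} to the same inequality with $x$ and $y$ exchanged gives
\[
(\nabla g(y) - \nabla g(x)) \cdot (y-x) \leq 2Q(y-x) \qquad (y \in \Gamma).
\]
Letting $y \to x$ in the second set, we find $H_{11}(x) w_1^2 = w \cdot H(x) w \leq 2Q(w) < 0$, a contradiction.
\end{proof}

\section{Multiaffine pieces}

A polynomial is \emph{multiaffine} if it has degree at most $1$ in each variable. We show that such polynomials are the only obstruction to the convexity of a separately polyhedral function.

\begin{theorem} \label{T:multiaffine}
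Let $f: S \to \RR$ be separately polyhedral, and let $U$ be the open set of points near which $f$ agrees with a multiaffine polynomial.
\begin{enumerate}
\item[(a)] The set $S \setminus U$ has measure zero.
\item[(b)] The function $f$ is convex if and only if its Hessian vanishes on $U$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\delta>0$, let $E_\delta$ be the set of $x$ such that, for every $i$, the segment $[x-\delta e_i, x+\delta e_i]$ lies in $S$ and $f$ is affine on it. These sets are Borel since $f$ is continuous, and they grow as $\delta$ decreases. On each line parallel to an axis, $f$ is locally affine outside a countable set. So by Fubini's theorem the sets $E_{1/k}$ cover almost all of $S$. To prove (a), it is then enough to show that each Lebesgue density point $x$ of $E_\delta$ lies in $U$.

Choose $0<r \leq \delta$ so that the open cube of side $3r$ centered at $x$ meets the complement of $E_\delta$ in measure less than $r^n$. Divide this cube into $3^n$ open cubes of side $r$, and translate all of them onto the one with the smallest coordinates. The translated parts of the complement of $E_\delta$ cannot cover that cube. Hence it contains a point $u$ such that the grid $G = u + \{0,r,2r\}^n$ lies in $E_\delta$. The box $B = u + [0,2r]^n$ has $x$ in its interior.

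Let $b$ be the multiaffine polynomial agreeing with $f$ at the vertices of $B$. Both $f$ and $b$ are affine on each triple of points of $G$ along a line parallel to an axis. Treating one coordinate at a time, we see that $f=b$ on $G$, in particular at the center of $B$. Since $f-b$ is separately convex, Lemma~\ref{L:basic}(a) gives $f=b$ on $B$. This proves (a).

The Hessian of $f$ on $U$ has zero diagonal, so it vanishes if it is positive semidefinite. Conversely, suppose that it vanishes but $f$ is not convex. By (a), the set $\Gamma$ of Lemma~\ref{L:contact} contains a point $x \in U$. As $f$ is affine near $x$, \eqref{eq:contact} forces $Q(w) \geq 0$, a contradiction.
\end{proof}

\section{Singular sets}

We next bound the singular set of a function already known to be convex. A \emph{polyhedral set} is a finite intersection of closed halfspaces.

\begin{defn}
Let $P \subseteq \RR^n$ be convex, let $x \in P$, and let $V$ be a linear subspace. A function $f: P \to \RR$ is \emph{flat along $V$ at $x$} if $P$ contains a neighborhood of $x$ in $x+V$ on which $f$ is affine. A vector $v$ \emph{points into $P$ at $x$} if $x + tv \in P$ for some $t>0$.
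\end{defn}

\begin{lemma} \label{L:pyramid}
Let $f: P \to \RR$ be convex. Suppose that $f$ is affine on a convex neighborhood $N$ of $x$ in $x+V$, and on a segment $[x,x+v]$ with $v \notin V$. Then $f$ is affine on the convex hull of $N \cup \{x+v\}$. In particular, $f$ is flat along $V + \RR v$ at $x + v/2$.
\end{lemma}
\begin{proof}
Choose an affine functional $\lambda$ agreeing with $f$ on $N \cup \{x+v\}$. Then $f \leq \lambda$ on the convex hull, with equality at its relative interior point $x+v/2$. Now apply Remark~\ref{R:convex}(b).
\end{proof}

\begin{lemma} \label{L:flat}
Let $P$ be a polyhedral set, $f: P \to \RR$ a convex function, and $m \geq 0$ an integer. Let $X$ be the set of points at which $f$ is flat along some subspace of dimension at least $m$. Suppose that for each $x \in X$ and each $v$ pointing into $P$ at $x$, the function $f$ is affine on $[x,x+tv]$ for some $t>0$. Then $f$ is polyhedral near each point of $X$.
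\end{lemma}
\begin{proof}
Let $f$ be affine on a convex neighborhood $N$ of $x$ in $x+V$, where $\dim V \geq m$. We use descending induction on $\dim V$. The vectors pointing into $P$ at $x$ form a closed convex cone $C$ containing $V$. Let $W$ be the compact set of unit vectors in $C \cap V^\perp$. If $W$ is empty, as it is when $\dim V = n$, then $P \subseteq x+V$ and $f$ is affine near $x$.

Otherwise let $v \in W$. Choose $\delta>0$ with $f$ affine on $[x,x+2\delta v]$, and put $y = x + \delta v$. By Lemma~\ref{L:pyramid} and the induction hypothesis, near $y$ the function $f$ is the maximum of a finite set $\Lambda_v$ of functionals supporting it at $y$. For $\lambda \in \Lambda_v$, the difference $f-\lambda$ is nonnegative and affine on $[x,x+2\delta v]$ and vanishes at the midpoint, so it vanishes at $x$. For the same reason it then vanishes on $N$.

Each defining inequality of $P$ which is strict at $x$ is also strict at $y$. Hence $x + \delta v' \in P$ for all $v' \in W$ close enough to $v$, and for such $v'$ some $\lambda \in \Lambda_v$ agrees with $f$ at $x+\delta v'$. By Remark~\ref{R:convex}(a), $\lambda$ also agrees with $f$ at the points
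\[
x + u + tv' = \tfrac12 (x+2u) + \tfrac12 (x+2tv') \qquad (x+2u \in N,\ 0 \leq t \leq \delta/2).
\]
Finitely many of these neighborhoods of vectors $v$ cover $W$. Every point of $P$ near $x$ has the form $x+u+tv'$ with $v' \in W$ and with $u \in V$ and $t \geq 0$ small. So near $x$, the function $f$ is the maximum of the functionals in finitely many of the sets $\Lambda_v$.
\end{proof}

\begin{defn}
For $D \subseteq \RR^n \setminus \{0\}$, let $m(D)$ be the least integer $m \geq 0$ such that each linear subspace $V$ of dimension greater than $m$ is spanned by $V \cap D$. Thus $m(D) \leq n-1$ if $D$ spans $\RR^n$, with equality if $D$ is also countable, while $m(D) = 0$ if and only if $D$ meets every line through the origin.

A subset of $\RR^n$ is \emph{$k$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\RR^k$. Its Hausdorff dimension is then at most $k$, and for $k=0$ it is countable.
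\end{defn}

\begin{theorem} \label{T:singular}
Suppose $D$ spans $\RR^n$, and put $m = m(D)$. Let $f: S \to \RR$ be convex and $D$-polyhedral. Then $Z(f)$ is empty if $m=0$, and is $(m-1)$-rectifiable otherwise.
\end{theorem}
\begin{proof}
We first prove the following claim.
\begin{enumerate}
\item[$(*)$] If $f$ is flat at $x$ along a subspace $V$ with $\dim V \geq m$, then $x \notin Z(f)$.
\end{enumerate}
For any such $x$ and $V$, let $v \notin V$. Since $V + \RR v$ is spanned by elements of $D$, some multiple of an element of $D$ has the form $v+u$ with $u \in V$. Then $f$ is affine on a short segment from $x$ in the direction $v+u$. The convex hull provided by Lemma~\ref{L:pyramid} contains $x+tv$ for all small $t \geq 0$, so $f$ is affine on a short segment from $x$ in the direction $v$. The same is clear for $v \in V$. Hence Lemma~\ref{L:flat} applies on every closed box in $S$, and $(*)$ follows. If $m=0$ we are done, so assume $m \geq 1$.

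Let $\del f(x)$ be the set of gradients of the functionals supporting $f$ at $x$. It is nonempty, compact and convex, and the one-sided derivative of $f$ at $x$ in the direction $v$ is $f'(x,v) = \max\{p \cdot v: p \in \del f(x)\}$ \cite[Theorem~23.4]{rock}. Let $V_x$ be the space of those $v$ for which $p \cdot v$ is independent of $p \in \del f(x)$. We sort the points $x \in Z(f)$ according to $\dim V_x = n - \dim \del f(x)$.

Suppose $\dim V_x > m$. Choose a basis of $V_x$ in $D$, and a functional $\lambda$ supporting $f$ at $x$. On the line through $x$ in the direction of a basis vector, $f$ is locally polyhedral and is differentiable at $x$, so it equals $\lambda$ near $x$. By Remark~\ref{R:convex}(a), $f$ is flat along $V_x$ at $x$. By $(*)$, this case does not occur.

The points with $\dim V_x < m$ form an $(m-1)$-rectifiable set for any convex function. This is well known, and we recall the argument (see \cite{aa}). For $p \in \del f(x)$ and $p' \in \del f(x')$ we have $(p-p') \cdot (x-x') \geq 0$, so $x+p \mapsto x$ is a well-defined $1$-Lipschitz map on a subset of $\RR^n$. If $\dim V_x < m$, the projection of $x + \del f(x)$ to some $n-m+1$ of the coordinates has nonempty interior. So $x + \del f(x)$ meets one of the countably many affine subspaces of dimension $m-1$ obtained by giving $n-m+1$ coordinates rational values.

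Finally suppose $\dim V_x = m$, and recall that $m<n$. Call an affine functional \emph{ambient} if it agrees with $f$ on a nonempty open set. There are countably many of these, and each is at most $f$ on $S$. Let $v \notin V_x$, and let $\lambda$ support $f$ at $x$ with gradient $p$ satisfying $p \cdot v = f'(x,v)$. Then $p \cdot v' = f'(x,v')$ for every $v'$ in the halfspace $V_x + \RR_{\geq 0} v$. This halfspace contains a basis $v_0,\dots,v_m$ of $V_x + \RR v$ taken from $D \cup -D$. For small $\delta>0$ we have $f = \lambda$ at $x$ and at each $x + \delta v_j$, hence on the simplex $\Sigma$ with these vertices.

Let $y$ lie in the relative interior of $\Sigma$. By $(*)$, $f$ is polyhedral near $y$, so some ambient functional $\mu$ supports $f$ at $y$. As $\mu \leq \lambda$ on $\Sigma$ with equality at $y$, we get $\mu = \lambda$ on $\Sigma$. Thus $\mu$ supports $f$ at $x$ and has slope $f'(x,v)$ along $v$. Replacing $v$ by $-v$ yields another ambient functional supporting $f$ at $x$, whose slope along $v$ is $-f'(x,-v) < f'(x,v)$.

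It follows that the ambient functionals supporting $f$ at $x$ agree with one another exactly on $x+V_x$. The same is then true of a finite subset $\Lambda$ of them. The set
\[
K_\Lambda = \{z \in S: f(z) = \mu(z) \text{ for all } \mu \in \Lambda\}
\]
is a convex subset of the $m$-dimensional affine space $x+V_x$, and this space is determined by $\Lambda$. The set $K_\Lambda$ contains $x$, and by $(*)$ it does not contain a neighborhood of $x$ in $x+V_x$. The boundary of a convex subset of $\RR^m$ is $(m-1)$-rectifiable, and there are countably many choices of $\Lambda$. This finishes the proof.
\end{proof}

\section{Detecting polyhedral functions with prescribed slopes}

We can now say which sets of slopes may take the place of $\ZZ$.

\begin{theorem} \label{T:master}
Let $A = (A_1,\dots,A_n)$ be a tuple of nonempty subsets of $\RR$.
\begin{enumerate}
\item[(a)] Every separately convex function on $S$ with slopes in $A$ is convex if and only if at most one $A_i$ contains a compact set of positive measure.
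\item[(b)] Every separately polyhedral function on $S$ with slopes in $A$ is convex if and only if at most one $A_i$ has nonempty interior. In that case, each such function is locally polyhedral outside a closed $(n-2)$-rectifiable subset of $S$.
\item[(c)] If no $A_i$ has an accumulation point in $\RR$, then every separately convex function on $S$ with slopes in $A$ is locally polyhedral. Conversely, suppose that the $A_i$ are unbounded above and below, and that one of them has an accumulation point in $\RR$. Then some convex, separately polyhedral function on $S$ with slopes in $A$ has a nonempty singular set of dimension $n-2$.
\end{enumerate}
\end{theorem}

The positive assertions will follow quickly from the preceding sections. For the negative ones we need some functions on $\RR^2$, where we write points as $z = (x,y)$.

\begin{lemma} \label{L:fat}
Let $A_1,A_2 \subset \RR$ be compact sets having $0$ as a density point. Then on some open disc about the origin there is a separately convex function $u$, with slopes in $(A_1,A_2)$, such that
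\begin{equation} \label{eq:saddle}
xy \leq u(x,y) \leq xy + (x^2+y^2)/6.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho_i$ equal $1/8$ on $A_i$ and $16$ elsewhere. Let $\tau_i$ be the inverse of the increasing bijection $p \mapsto \int_0^p \rho_i$ of $\RR$, and put $b_i(s) = \int_0^s \tau_i$. The function $\tau_i$ is $8$-Lipschitz, and it has derivative $1/16$ near any $s$ with $\tau_i(s) \notin A_i$. Since $0$ is a density point, $\tau_i(s)/s \to 8$ as $s \to 0$. So there is $r>0$ such that $b_i(s) \geq 2s^2$ for $|s| \leq r$ and $i=1,2$. For $|z|<r$, define
\[
u(x,y) = \max_{|s|,|t| \leq r} \Psi(s,t), \qquad \Psi(s,t) = (x+s)(y+t) - b_1(s) - b_2(t).
\]
As a maximum of multiaffine functions of $(x,y)$, the function $u$ is separately convex. We have
\[
\Psi(0,0) = xy, \qquad \Psi(s,t) \leq xy + xt + ys - \tfrac32 (s^2+t^2).
\]
This gives \eqref{eq:saddle}, and shows that a maximizing pair satisfies $|(s,t)| \leq \frac23 |z| < r$. Such a pair is therefore a critical point of $\Psi$, that is,
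\[
y+t = \tau_1(s), \qquad x+s = \tau_2(t).
\]
If $\tau_1(s)$ were not in $A_1$, then for small $h \neq 0$ we would have
\[
\Psi(s+8h,t+h) - \Psi(s,t) \geq 8h^2 - \tfrac{1}{32}(8h)^2 - 4h^2 = 2h^2 > 0,
\]
contrary to maximality. Hence $y+t \in A_1$. But $y+t$ is the slope of a supporting line of $u(\cdot,y)$ at $x$, so the derivative of $u(\cdot,y)$ lies in $A_1$ wherever it exists. As $A_1$ is closed, it contains the one-sided derivatives as well. The argument for the other variable is symmetric.
\end{proof}

\begin{lemma} \label{L:patch}
Suppose that each of $A_1,A_2$ has both positive and negative elements. Let $u$ be separately convex on an open disc about the origin, with slopes in $(A_1,A_2)$ and with $|u(z)| \leq |z|^2$. Then $u$ agrees near the origin with a separately convex function $\tilde{u}: \RR^2 \to \RR$ with slopes in $(A_1,A_2)$. If $u$ is separately polyhedral, so is $\tilde{u}$.
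\end{lemma}
\begin{proof}
Choose $c_i^- < 0 < c_i^+$ in $A_i$, and put $h(x,y) = \max\{c_1^- x, c_1^+ x\} + \max\{c_2^- y, c_2^+ y\}$. Then $h(z) \geq 2\kappa|z|$ for some $\kappa>0$. For small $r>0$, the function $h - \kappa r$ is greater than $u$ near the circle $|z| = r$ and less than $u$ near the origin. Let $\tilde{u} = \max\{u, h - \kappa r\}$ for $|z| \leq r$, and $\tilde{u} = h - \kappa r$ elsewhere. All the required properties are local and are preserved by taking the maximum of two functions.
\end{proof}

\begin{defn} \label{D:theta}
Given a strictly decreasing sequence $a_1 > a_2 > \cdots$ with limit $0$, let $\theta: \RR \to \RR$ be the continuous convex function which vanishes on $(-\infty,0]$, has slope $a_k$ on $[1/(k+1),1/k]$, and has slope $a_1$ on $[1,\infty)$. Then $\theta(t)/t \to 0$ as $t \to 0$. For each $\epsilon>0$, $\theta$ is polyhedral on $[\epsilon,\infty)$ but not on $[0,\epsilon]$.
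\end{defn}

\begin{lemma} \label{L:accumulate}
Let $A_1,A_2$ be unbounded above and below. Suppose that $0 \in A_1$ and that $A_2$ contains a sequence $(a_k)$ as in Definition~\ref{D:theta}. Then there is a convex, separately polyhedral function $u: \RR^2 \to \RR$, with slopes in $(A_1,A_2)$, which is not polyhedral near the origin.
\end{lemma}
\begin{proof}
Choose positive numbers $\beta,\beta',\gamma,\gamma'$ with $\beta,-\beta' \in A_1$, with $\gamma,-\gamma' \in A_2$, and with $\gamma'/\beta' > \gamma/\beta$. Put
\[
h(x,y) = \max\{\beta x + \gamma y, -\beta' x - \gamma' y\}, \qquad u(x,y) = \max\{h(x,y), \theta(y)\}.
\]
Then $u$ is convex, and on horizontal lines it is polyhedral with slopes among $\beta,-\beta',0$. For $y \leq 0$ we have $h \geq 0$, so $u=h$. Moreover $h(x,0) > 0$ for $x \neq 0$, and $h(0,y) = \gamma y$ for $y \geq 0$. So on each vertical line, $u=h$ for $y \leq \epsilon$ with some $\epsilon>0$, and $u$ is polyhedral on that line with slopes in $A_2$. On the ray $x = -\gamma y/\beta$, $y \geq 0$, we have $h=0$ and $u = \theta(y)$. Hence $u$ is not polyhedral near the origin.
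\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:master}]
We are free to permute the coordinates. The condition in (a) is sufficient by Theorem~\ref{T:null}.

For (b), let $f$ be separately polyhedral with slopes in $A$, where $A_2,\dots,A_n$ have empty interior. On the set $U$ of Theorem~\ref{T:multiaffine}, the functions $\del_i f$ for $i \geq 2$ are continuous with values in $A_i$, hence locally constant. Since also $\del_1^2 f = 0$, the Hessian vanishes on $U$, and $f$ is convex. Theorem~\ref{T:singular} shows that $Z(f)$ is $(n-2)$-rectifiable.

Under the first hypothesis of (c), the $A_i$ are countable, so a separately convex function $f$ with slopes in $A$ is convex by (a). On a closed box $B \subset S$ with nonempty interior, $f$ is Lipschitz, so its gradient takes finitely many values on a dense subset of $B$. The tangent functionals at these points support $f$, and a supporting functional is determined by its gradient. So there are finitely many of them, and by continuity their maximum is $f$ on $B$.

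For the converse statements, we may assume $0 \in S$. Subtracting a linear function translates the $A_i$ independently of each other, and reversing a coordinate changes the sign of the corresponding $A_i$. We may thus assume $0 \in A_i$ for $i \geq 3$, and use functions of $x_1,x_2$ alone.

In (a), arrange that $0$ is a density point of compact subsets of $A_1$ and $A_2$, and apply Lemma~\ref{L:patch} to the function of Lemma~\ref{L:fat}. In (b), arrange that $0$ is interior to $A_1$ and $A_2$, and apply Lemma~\ref{L:patch} to $xy$. In both cases $\tilde{u}(0,0) = 0$ while $\tilde{u}(t,-t) < 0$ for small $t \neq 0$, so the function obtained is not convex on $S$. In (c), arrange that the hypotheses of Lemma~\ref{L:accumulate} hold. The singular set then contains $S \cap \{x_1=x_2=0\}$, and it has dimension exactly $n-2$ by Theorem~\ref{T:singular}.
\end{proof}

When the sets of slopes are closed, it suffices to sample countably many lines.

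\begin{cor} \label{C:dense}
Let $F$ be a subfield of $\RR$, let $A_1,\dots,A_n \subseteq \RR$ be closed, and let $f: S \cap F^n \to \RR$ be a function. Suppose that on each segment in $S$ parallel to $e_i$ with endpoints in $F^n$, $f$ is the restriction of a convex function whose derivative lies in $A_i$ wherever it exists. If at most one $A_i$ has positive measure, then $f$ extends to a convex function on $S$. If the $A_i$ are all discrete, this extension is locally polyhedral.
\end{cor}
\begin{proof}
By \cite[Theorem~5.1]{kt}, a function on $S \cap F^n$ which is convex along the lines parallel to the axes extends to a continuous, separately convex function on $S$. The restriction of this extension to a segment parallel to $e_i$ is a uniform limit of convex functions with derivatives in $A_i$. The derivatives of a convergent sequence of convex functions converge at each interior point where they and the derivative of the limit exist \cite[Theorem~24.5]{rock}, hence outside a countable set. So the extension has slopes in $(A_1,\dots,A_n)$, and Theorem~\ref{T:master} applies.
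\end{proof}

\begin{remark}
Taking $A_i = \ZZ$ gives \cite[Theorem~6.1]{kt}. In that statement the constant terms are also required to lie in $F$. This passes from the segments to $S$ by evaluating each affine piece at a point of $F^n$.
\end{remark}

\section{Detecting polyhedral functions with prescribed directions}

From here on the slopes are arbitrary real numbers.

\begin{theorem} \label{T:directions}
Let $D \subseteq \RR^n \setminus \{0\}$.
\begin{enumerate}
\item[(a)] Every $D$-polyhedral function on $S$ is convex if and only if no nonzero quadratic form vanishes on $D$.
\item[(b)] Assume this condition. If $m(D) = 0$, then every $D$-polyhedral function on $S$ is locally polyhedral. Otherwise, every such function has an $(m(D)-1)$-rectifiable singular set, and some such function has a nonempty singular set of dimension $m(D)-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If a nonzero quadratic form $q$ vanishes on $D$, then $q$ and $-q$ are affine on all lines with directions in $D$, and they are not both convex.

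Now suppose there is no such form. Considering squares of linear forms, we see that $D$ spans $\RR^n$. After a linear change of coordinates, $D$ contains $e_1,\dots,e_n$. Let $f$ be $D$-polyhedral, and let $U$ be as in Theorem~\ref{T:multiaffine}. On a segment in $U$ with direction in $D$, the function $f$ is both smooth and polyhedral, hence affine. So at each point of $U$ the Hessian is a quadratic form vanishing on $D$, and must be zero. Therefore $f$ is convex, and Theorem~\ref{T:singular} gives the upper bounds in (b).

It remains to give an example when $m = m(D) \geq 1$. We may assume $0 \in S$. There is a subspace $V$ of dimension $m$ which is not spanned by $V \cap D$. Choose a linear form $\xi$ on $\RR^n$ which vanishes on $V \cap D$ but not on $V$, and linear forms $\eta_1,\dots,\eta_{n-m}$ with common kernel $V$. With any $\theta$ as in Definition~\ref{D:theta}, put
\begin{equation} \label{eq:example}
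h(x) = \max_j |\eta_j(x)|, \qquad f(x) = \max\{h(x), \theta(\xi(x))\}.
\end{equation}
This convex function is polyhedral near any point where $\xi \neq 0$, and it equals $h$ near any point outside $V$ where $\xi = 0$. On $V$ it equals $\theta \circ \xi$. So its singular set in $\RR^n$ is $V \cap \ker \xi$, which has dimension $m-1$.

The function $f$ is polyhedral on any line on which $\xi$ is constant. Any other line can be written as $x + \RR v$ with $\xi(x) = 0$. If this line is not contained in $V$, then either $h(x) > 0$, or $h(x+tv) = |t|h(v)$ with $h(v)>0$. In both cases $f(x+tv) = h(x+tv)$ for small $t$, so $f$ is polyhedral on the line. This leaves only the lines in $V$ on which $\xi$ is not constant, and their directions are not in $D$.
\end{proof}

\begin{remark}
By (a), the least number of directions which detect convexity is $n(n+1)/2$; one may take the $e_i$ together with the $e_i+e_j$ for $i<j$. Local polyhedrality is much more demanding. When $V$ is a line, the function \eqref{eq:example} is polyhedral on every line other than $V$, so not even one line may be left out.
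\end{remark}

Let $L_n \subset \RR^n$ be the standard tropical line, that is, the union of the rays spanned by $-e_1,\dots,-e_n$ and $e_1+\cdots+e_n$. In \cite[Theorem~9.1]{kt}, tropical Laurent polynomials in two variables are recognized from their restrictions to the translates of $L_2$. For real exponents one has the following.

\begin{cor} \label{C:tropical}
Let $f: \RR^n \to \RR$ agree with a polyhedral function on each translate of $L_n$. If $n=2$, then $f$ is convex and $Z(f)$ is countable, though possibly nonempty. If $n \geq 3$, then $f$ need not be convex.
\end{cor}
\begin{proof}
Let $n=2$ and $D = \{e_1,e_2,e_1+e_2\}$. Each segment with direction in $D$ lies in a translate of $L_2$, and no nonzero quadratic form vanishes on $D$. So Theorem~\ref{T:directions} applies, with $m(D) = 1$. On each line with direction in $D$, the function \eqref{eq:example} is the maximum of finitely many functionals supporting it on $\RR^2$. It therefore satisfies the hypothesis, and it has a singular point. For $n \geq 3$, the form $x_1(x_2-x_3)$ vanishes on $L_n$, so on $x+L_n$ it agrees with its tangent functional at $x$.
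\end{proof}

\section{Detecting polyhedral functions on unbounded polyhedra}

For integer slopes, polyhedrality on a polyhedral set with rational normals can be tested on lines, whether or not the set is bounded; see \cite[Theorem~3.2.4]{kedlaya-xiao} and \cite[Theorem~7.4]{kt}. For real slopes the outcome depends on the \emph{recession cone} $\{v: P + \RR_{\geq 0} v \subseteq P\}$ of the set $P$.

\begin{theorem} \label{T:polyhedra}
Let $P \subseteq \RR^n$ be a nonempty polyhedral set. Consider the functions $f: P \to \RR$ which are polyhedral on $P \cap \ell$ for every line $\ell$.
\begin{enumerate}
\item[(a)] All of these functions are locally polyhedral.
\item[(b)] All of them are polyhedral if and only if the recession cone of $P$ has dimension at most $1$.
\end{enumerate}
\end{theorem}

\begin{lemma} \label{L:plane}
For $k \geq 1$, put $\mu_k(x,y) = (2ky-x)/k^2$. Then the function $u = \sup\{1,\mu_1,\mu_2,\dots\}$ is polyhedral on every line in $\RR^2$, but not on the quadrant $x,y \geq 0$.
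\end{lemma}
\begin{proof}
The linear forms $\mu_k$ tend to $0$ uniformly on bounded sets, so on such a set only finitely many of them matter. Consider a ray $z + \RR_{\geq 0} v$. If $\mu_j(v) \leq 0$ for all $j$, then $\mu_k \leq 1$ on the ray for all large $k$. Otherwise, fix $j$ with $\mu_j(v) > 0$ and $T \geq 0$ with $\mu_j(z+Tv) \geq 1$. For all large $k$, we have $\mu_k \leq 1$ on $[z,z+Tv]$ and $\mu_k(v) \leq \mu_j(v)$, whence $\mu_k \leq \max\{1,\mu_j\}$ on the ray. So on any line, $u$ is the maximum of finitely many of the listed functions.

On the other hand, $\mu_j(k^2,k) = 1 - (1-k/j)^2$. Hence $u = \max\{1,\mu_k\}$ near $(k^2,k)$, and each $\mu_k$ agrees with $u$ on an open subset of the quadrant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:polyhedra}]
The functions in question are convex, so (a) is Lemma~\ref{L:flat} with $m=0$.

Suppose the recession cone contains linearly independent vectors $v_1,v_2$. Pick $x \in P$ and an affine map $\pi: \RR^n \to \RR^2$ with $\pi(x+sv_1+tv_2) = (s,t)$. For $u$ as in Lemma~\ref{L:plane}, the function $u \circ \pi$ is polyhedral on every line but not on $P$.

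If the recession cone is zero, then $P$ is compact, and $f$ is polyhedral by (a) and Remark~\ref{R:convex}(c). In the remaining case we may take the recession cone to be $\RR_{\geq 0} e_n$ or $\RR e_n$, and $P$ is the sum of this cone and a polytope. Let $P' \subset \RR^{n-1}$ be the projection of $P$, which is a polytope. For large $T$ we have $P \cap \{x_n \geq T\} = P' \times [T,\infty)$, while $P \cap \{x_n \leq -T\}$ is either empty or $P' \times (-\infty,-T]$. The set $P \cap \{|x_n| \leq T+1\}$ is compact. By Remark~\ref{R:convex}(c), after rescaling $x_n$ it is enough to treat $P = P' \times [1,\infty)$.

By (a), $f$ is continuous on the closed set $P$. So the eventual slope $c$ of $t \mapsto f(w,t)$ does not depend on $w \in P'$ \cite[Theorem~8.5]{rock}. On the polytope $\Pi = \{(sw,s): w \in P',\ 0 \leq s \leq 1\}$, define
\[
g(y,s) = s f(y/s,1/s) \quad (s>0), \qquad g(0,0) = c.
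\]
The involution $(y,s) \mapsto (y/s,1/s)$ of the halfspace $s>0$ takes segments to segments, and $s\lambda(y/s,1/s)$ is affine whenever $\lambda$ is. Hence $g$ is polyhedral on each segment in $\Pi$ which avoids the origin. For $w \in P'$, write $f(w,t) = \max_j\{c_j t + b_j\}$. Then $c = \max_j c_j$, so $g(sw,s) = \max_j\{c_j + b_j s\}$ for all $s \in [0,1]$. Thus $g$ is also polyhedral on the segments containing the origin. By the compact case, $g$ is polyhedral, and therefore so is $f(w,t) = t\,g(w/t,1/t)$.
\end{proof}

\section{Further questions}

We end with two cases which our methods do not settle. The first lies between Corollary~\ref{C:dense} and Theorem~\ref{T:master}(b).

\begin{question}
Let $A \subset \RR$ be closed and nowhere dense, with positive measure. Let $f: \RR^2 \to \RR$ be continuous, and locally polyhedral with slopes in $A$ on each horizontal or vertical line meeting $\QQ^2$. Must $f$ be convex?
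\end{question}

In the second, the directions of Theorem~\ref{T:directions} are allowed to depend on the point.

\begin{question}
Let $f: S \to \RR$ be continuous. Suppose that for each $x \in S$, no nonzero quadratic form vanishes on all the directions of the lines through $x$ on which $f$ is locally polyhedral. Must $f$ be convex?
\end{question}

\begin{thebibliography}{99}

\bibitem{aa}
G. Alberti and L. Ambrosio, A geometrical approach to monotone functions in $\RR^n$, \textit{Math. Z.} \textbf{230} (1999), 259--316.

\bibitem{cc}
L.A. Caffarelli and X. Cabr\'e, \textit{Fully nonlinear elliptic equations}, Colloquium Publications 43, Amer. Math. Soc., Providence, 1995.

\bibitem{kedlaya-part3}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, III: local semistable reduction at monomial valuations, \textit{Compos. Math.} \textbf{145} (2009), 143--172.

\bibitem{kt}
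K.S. Kedlaya and P. Tynan, Detecting integral polyhedral functions, \textit{Confluentes Math.} \textbf{1} (2009), 87--109; numbering as in arXiv:0811.3241.

\bibitem{kedlaya-xiao}
K.S. Kedlaya and L. Xiao, Differential modules on $p$-adic polyannuli, \textit{J. Inst. Math. Jussieu} \textbf{9} (2010), 155--201.

\bibitem{klee}
V. Klee, Some characterizations of convex polyhedra, \textit{Acta Math.} \textbf{102} (1959), 79--107.

\bibitem{pr}
D. Pokorn\'y and M. Rmoutil, On removable sets for convex functions, \textit{J. Math. Anal. Appl.} \textbf{415} (2014), 803--815.

\bibitem{rs2}
\textit{On removable sets for convex functions II}, preprint, arXiv:2612.18556 (2026).

\bibitem{rock}
R.T. Rockafellar, \textit{Convex analysis}, Princeton Univ. Press, Princeton, 1970.

\bibitem{stein}
E.M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, Princeton, 1970.

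\end{thebibliography}
\end{document}
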